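\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{A Survivable Modular Quantum Processor with an Order-Optimal Number of Switches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many switches a router-based quantum processor needs in order to run simultaneous gates after router failures. The double-star configuration survives one failure or runs two gates at once. Its multi-star extension runs $k$ gates on $n$ qubits after $f$ failures using $n(k+f)$ switches. We show that when each gate passes through one router, the minimum for disjoint CZ or CCZS gates is $nf+\Theta(n\sqrt{k\min(k,\ln n)})$. It is attained by a sparse core of routers backed by $f$ spare stars. If routers may be chained so that a gate crosses up to $h$ switches, the minimum at full parallelism is $\Theta(nf+n^{1+1/h}(\ln n)^{1/h})$ for every fixed $h\ge2$. The main step is a lower bound that holds for every wiring. It also closes the logarithmic gap left by Pippenger and Yao in 1982 for classical rearrangeable networks of fixed depth.
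\end{abstract}

\section{Introduction}
Quantum error correction protects a computation against noise that is weak and local \cite{fowler}. Ionizing radiation is harder to handle, because a single event can disturb a large part of a superconducting chip \cite{veps,mcewen}. Shielding lowers the rate of such events, and codes distributed over several chips can restore the lost data \cite{xu}. Recovery, however, requires a working interconnect between the modules.

In the modular processor of Wu et al.\ \cite{wu}, the interconnect is one router, joined to every qubit by a SQUID switch. Bhandari \cite{bhandari} proposed a second router to remove this single point of failure. The resulting double star can either hold one router in reserve or run two simultaneous gates, and he suggested further routers for larger gates. Yuan et al.\ \cite{yuan} have since simulated parallel CZ gates in a two-bus circuit with the same connectivity. All these designs connect every qubit to every router, so full parallelism on $n$ qubits would take about $n^2/2$ switches.

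Switching theory offers sparser networks. If long paths are acceptable, $O(n\log n)$ links suffice, both classically \cite{benes} and for distributing entanglement \cite{nested}. A coherent interaction, however, should cross few switches. For classical networks that route every permutation on paths of at most $h$ switches, Pippenger and Yao \cite{py} proved that $\Omega(n^{1+1/h})$ switches are necessary and that $O(n^{1+1/h}(\log n)^{1/h})$ suffice. The upper bound for $h=2$ goes back to de Bruijn, Erd\H{o}s and Spencer \cite{bes}. To our knowledge the gap has remained open for every $h\ge2$, and recent work still quotes the 1982 lower bound \cite{bz}.

In this paper we find the order of the minimum switch count for a processor that is both survivable and parallel, and in doing so we close that gap. Our constructions use random wiring, as do \cite{bes,py}. The new lower bound shows that no other wiring does better by more than a constant factor.

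Section II describes the multi-star configuration and fixes the model. Section III states the results, presents the new configuration and proves its optimality. Section IV gives a summary and the limitations.

\section{Current Configuration}
We use the following abstraction of the hardware in \cite{wu,bhandari}.
\begin{itemize}
\item A \emph{network} is a simple graph whose vertices are $n\ge2$ qubits and any number of routers. Each edge is an ON-OFF \emph{switch} and has a router at one or both ends.
\item A \emph{route} is a path of at most $h$ switches between two qubits, all of whose interior vertices are routers. The designs of \cite{wu,bhandari,yuan} have $h=2$. In that case router-router switches are useless and we omit them.
\item A router carries one interaction at a time. A \emph{request} is a set of at most $k$ qubit pairs in which each qubit occurs at most $b$ times, where $1\le b\le k\le n-1$. It is \emph{served} if its pairs can be given routes that share no router.
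\item Independent two-qubit gates correspond to $b=1$, and the request is then a \emph{matching}. A CCZS gate consists of two simultaneous CZ interactions with a common qubit \cite{gu}, so $b=2$ covers any mixture of disjoint CZ and CCZS gates.
\item A network is \emph{$f$-survivable} if it serves every request after any $f$ or fewer routers are removed. As in \cite{bhandari}, a lost switch is handled by retiring a router attached to it.
\end{itemize}
Let $W_h(n,k,b,f)$ be the least number of switches in such a network.

A \emph{star} is a router joined to all $n$ qubits. The multi-star with $k+f$ stars gives $W_2\le n(k+f)$. The two modes of the double star are $(k,b,f)=(1,1,1)$ and $(2,2,0)$.

\section{New Configuration}
The new configuration has two parts. A \emph{core} of sparsely connected routers provides the parallelism, and $f$ dormant stars provide the backup. Throughout, we write
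\[
\ell=\min(k,\ln n),\qquad u=\ln(n^2/k).
\]

\begin{theorem}\label{t1}
For all $1\le b\le k\le n-1$ and $f\ge0$,
\begin{equation}\label{main}
W_2(n,k,b,f)=nf+\Theta\big(n(b+\sqrt{k\ell})\big),
\end{equation}
with absolute implied constants. For $k\le n/2$,
\begin{equation}\label{upper}
W_2(n,k,1,f)\le nf+\big\lceil 2n\sqrt{k(u+\ln u+5)}\,\big\rceil .
\end{equation}
If $k/\ln n\to\infty$ and $k/n\to0$, then
\begin{equation}\label{const}
\sqrt{e/2}-o(1)\le\frac{W_2(n,k,1,0)}{n\sqrt{ku}}\le 2+o(1).
\end{equation}
\end{theorem}

The two constants in (\ref{const}) differ by a factor of less than $1.72$.

\begin{theorem}\label{t2}
Fix $h\ge2$ and $b\ge1$. For large $n$, all $f\ge0$, and $n^{(h-2)/(h-1)}\ln n\le k\le n/2$,
\[
W_h(n,k,b,f)=\Theta\big(nf+k^{1-1/h}n^{2/h}(\ln n)^{1/h}\big).
\]
\end{theorem}

An \emph{$n$-connector}, or rearrangeable network, is a directed acyclic graph with $n$ inputs and $n$ outputs in which every bijection from inputs to outputs is realized by vertex-disjoint paths. Its depth is the length of its longest input-output path.

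\begin{corollary}\label{c1}
For every fixed $h\ge2$, the least number of edges in an $n$-connector of depth at most $h$ is $\Theta(n^{1+1/h}(\ln n)^{1/h})$.
\end{corollary}

The new part of Corollary \ref{c1} is the lower bound.

\subsection{Survivable Configuration}
We first separate the cost of survivability from the cost of parallelism. In this subsection $n,k,b$ are fixed and we write $W_h(f)$.

\begin{lemma}\label{backup}
For every $h\ge2$,
\[
n(b+f)\le W_h(f)\le nf+W_h(0).
\]
Moreover, $W_2(f)\ge nf+\frac12W_2(0)$.
\end{lemma}

\begin{IEEEproof}
A qubit may need $b$ distinct adjacent routers after $f$ of its routers have failed. This gives the first inequality.

For the second, add $f$ stars to an optimal $0$-survivable core, and route the request in the core as if nothing had failed. If $j$ core routers have failed, at most $j$ routes are broken and at least $j$ stars are intact. Move each broken route to its own star.

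For the last inequality, take $f\ge1$ and an $f$-survivable network with $h=2$ and $n(f+y)$ switches, so that $y\ge0$. Let $a_v$ be the fraction of the qubits joined to router $v$. Then $\sum_v a_v=f+y$. Two qubits, equal or not, have more than $f$ routers in common. Averaging over ordered pairs gives $\sum_v a_v^2>f$, and hence $\sum_v a_v(1-a_v)\le y$.

Let $F$ consist of the $f$ routers with the largest $a_v$. Put $\theta=\min_{v\in F}a_v$ and $r=\sum_{v\notin F}a_v$. Since $\sum_{v\in F}(1-a_v)=r-y$,
\[
y\ge\theta(r-y)+(1-\theta)r=r-\theta y .
\]
Thus $r\le2y$. Removing $F$ leaves a $0$-survivable network with $nr$ switches, so $W_2(0)\le2ny$.
\end{IEEEproof}

The failover in this proof leaves all unaffected routes in place. The lemma also shows that the multi-star is exactly optimal when $b=k$, which includes both modes of the double star. Any saving must come from requests that are spread over many qubits.

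\subsection{Simultaneous Two-qubit and Multiqubit Interactions}
We now build the core for $h=2$. Say that a router \emph{covers} a pair if it is joined to both of its qubits. By Hall's theorem, a request is served if, for every $s$, any $s$ of its pairs have at least $s$ covering routers in total. In both constructions below, each possible qubit-router switch is installed independently with probability $q$.

\begin{lemma}\label{match}
For $k\le n/2$ and $\Lambda=u+\ln u+5$, we have $W_2(n,k,1,0)\le\lceil2n\sqrt{k\Lambda}\,\rceil$.
\end{lemma}

\begin{IEEEproof}
If $\Lambda>k/4$, then $k$ stars suffice. Otherwise take $2k$ routers and $q=\sqrt{\Lambda/k}$.

Fix a matching of $s\le k$ pairs. A router covers at least one of them with probability at most $sq^2$, and none of them with probability at most $e^{-sq^2}$. So the probability of fewer than $s$ covering routers is at most
\[
\sum_{j<s}\frac{(2\Lambda s)^j}{j!}e^{-sq^2(2k-s)}
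\le\big(2e\Lambda e^{-\Lambda(2-s/k)}\big)^s .
\]
There are at most $(en^2/2s)^s$ such matchings. Hall's condition therefore fails with probability at most $\sum_{s=1}^k A_s^s$, where
\[
A_s=e^2\Lambda\,\frac{n^2}{s}\,e^{-\Lambda(2-s/k)} .
\]
Since $u\ge\ln(4k)\ge\ln4$, we have $\Lambda<5u$, and so $A_k=e^{-3}\Lambda/u<1/4$. Also $A_1/A_k=ke^{-\Lambda+\Lambda/k}<1$. As $\ln A_s$ is convex in $s$, every $A_s$ is below $1/4$. The failure probability is thus below $1/3$.

The number of switches is binomial with mean $2n\sqrt{k\Lambda}$. A binomial variable is at most the ceiling of its mean with probability at least $1/2$ \cite{kb}. Hence some wiring has both properties.
\end{IEEEproof}

When pairs share qubits, as in CCZS gates, the covering events are dependent. We then check Hall's condition on a small part of the request.

\begin{lemma}\label{multi}
$W_2(n,k,b,0)\le80\,n(b+\sqrt{k\ell})$.
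\end{lemma}

\begin{IEEEproof}
Put $D=\max(16b,\,40\sqrt{k\ln n})$. If $k\le\ln n$ or $D>8k$, then $k$ stars suffice. Otherwise take $16k$ routers and $q=D/(16k)$. The number $\lambda=16kq^2=Dq$ satisfies $100\ln n\le\lambda\le4k$.

Call a set of $t\ge1$ pairs \emph{thin} if $tq^2\le1$ and each qubit occurs in at most $1+1/q$ of them. Let $Y$ count the pairs of a thin set that a given router covers. Then $\E Y=tq^2$. Separating equal, intersecting and disjoint pairs gives
\[
\E Y^2\le tq^2+(2t/q)q^3+t^2q^4\le4tq^2 .
\]
Hence $\Pr(Y>0)\ge(\E Y)^2/\E Y^2\ge tq^2/4$. The number of covering routers is therefore binomial with mean at least $\lambda t/4$. By the Chernoff bound, it is below $\lambda t/8$ with probability at most $e^{-\lambda t/32}\le n^{-3t}$.

There are at most $(n^2/2)^t$ thin sets of size $t$, so the total failure probability is at most $1/3$. By Markov's inequality, there are at most $2nD$ switches with probability at least $1/2$. Fix a wiring with both properties.

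Now take any $s$ pairs of a request and split them greedily into $2b$ matchings, some possibly empty. The largest $\lceil16b/\lambda\rceil$ of these contain at least $8s/\lambda$ pairs. Keep $t=\lceil8s/\lambda\rceil$ of those pairs. They form a thin set, because
\[
\frac{16b}{\lambda}\le\frac1q,\qquad tq^2\le\frac{8k+\lambda}{16k}\le1 .
\]
They have at least $\lambda t/8\ge s$ covering routers, as Hall's theorem requires.
\end{IEEEproof}

Once the core is wired, routers are assigned to a request by bipartite matching, in polynomial time.

\subsection{Optimality of the Configuration}
The lower bound rests on the fact that a set $S$ of routers can carry at most $|S|$ gates. In a network with too few switches, a suitable random $S$ meets every route of more than $|S|$ disjoint pairs.

Splitting vertices by degree and applying a second-moment estimate to a biased random deletion are techniques used for depth-two superconcentrators in \cite{rt,dr}. Here we sample the routers themselves, in proportion to their degrees, and the argument works at every depth.

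Let $k\le n/2$, and consider a network without isolated routers that serves every matching of at most $k$ pairs. Let $d_v$ be the degree of router $v$ and put $M=\sum_vd_v$. Then $M\ge n$. The network has at least $M/2$ switches, and exactly $M$ if $h=2$. For a parameter $0<\mu<k$, define
\[
\Delta=\frac M\mu>1,\qquad x=\frac{\mu\Delta^h}{n^2},\qquad
\tau=e^{k-\mu}\Big(\frac\mu k\Big)^k .
\]
Let $\kappa=1/e$ if $h=2$ and $\kappa=4/e$ otherwise.

\begin{lemma}\label{cut}
If $0<\gamma<1$ and $L\ge\kappa x/(1-\gamma)$, then
\begin{equation}\label{key}
\frac\gamma4\,(1-e^L\tau)\le\Big(\frac{2\mu}{n}+\frac{4x^2e^L}{\Delta}\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Put each router $v$ into $S$ independently with probability $p_v=\min(1,d_v/\Delta)$. Then $\E|S|\le\mu$, and the Chernoff bound gives $\Pr(|S|\ge k)\le\tau$. Call $v$ \emph{light} if $d_v<\Delta$. All other routers always belong to $S$.

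\emph{Step 1: blocked pairs.} For a light router $v$, let $X_v$ be the set of adjacent qubits. Let $Y_v\supseteq X_v$ be the set of qubits reachable from $v$ by a path of at most $h-1$ switches whose other vertices are all light routers. Such a path has $d_v$ choices at its first step, has fewer than $\Delta$ at each later step, and stops at the first qubit. Therefore
\begin{equation}\label{XY}
|X_v|\le d_v,\qquad |Y_v|\le d_v\Delta^{h-2}\le\Delta^{h-1}.
\end{equation}
For a qubit pair $\alpha$, let $C_\alpha$ be the set of light routers $v$ such that one qubit of $\alpha$ is in $X_v$ and the other is in $Y_v$. Call $\alpha$ \emph{blocked} if $C_\alpha\subseteq S$.

Every route of a blocked pair meets $S$. Indeed, either the route contains a router that is not light, or its first router lies in $C_\alpha$. Consequently, if $|S|<k$, there cannot be $|S|+1$ disjoint blocked pairs, since they would form a request that is not served.

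\emph{Step 2: blocking probabilities.} The pair $\alpha$ is blocked with probability $e^{-c_\alpha}$, where $c_\alpha=\sum_{v\in C_\alpha}\ln(\Delta/d_v)$. A light router belongs to at most $|X_v||Y_v|$ of the sets $C_\alpha$. Using (\ref{XY}) and $d\ln(\Delta/d)\le\Delta/e$, we get
\[
\sum_\alpha c_\alpha\le\sum_{v\text{ light}}d_v^2\Delta^{h-2}\ln\frac\Delta{d_v}
\le\frac{M\Delta^{h-1}}e=\frac{xn^2}e .
\]
There are at least $n^2/4$ pairs, so the mean of $c_\alpha$ is at most $4x/e$. If $h=2$, the fraction of pairs with $v\in C_\alpha$ is $\binom{d_v}2/\binom n2\le d_v^2/n^2$, and the same calculation bounds the mean by $x/e$.

Call $\alpha$ \emph{cheap} if $c_\alpha\le L$. By Markov's inequality, the number $G$ of cheap pairs is at least $\gamma\binom n2\ge\gamma n^2/4$.

\emph{Step 3: a second moment.} Let $w_\alpha=e^{c_\alpha}$ if $\alpha$ is cheap and blocked, and $w_\alpha=0$ otherwise. With $i$ ranging over qubits, put
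\[
Z=\sum_\alpha w_\alpha,\qquad Z_i=\sum_{\alpha\ni i}w_\alpha,\qquad T=\sum_iZ_i^2 .
\]
Then $\E Z=G$ and $Z\le Ge^L$. For cheap pairs $\alpha,\beta$, possibly equal,
\[
\E\,w_\alpha w_\beta=\prod_{v\in C_\alpha\cap C_\beta}p_v^{-1}.
\]
This equals $1$ if $C_\alpha\cap C_\beta$ is empty, and it never exceeds $e^L$.

Fix a light router $v$. The number of pairs $\alpha\ni i$ with $v\in C_\alpha$ is at most $|Y_v|$ for $i\in X_v$, at most $|X_v|$ for $i\in Y_v\setminus X_v$, and zero for other $i$. So the number of triples $(i,\alpha,\beta)$ with $i\in\alpha\cap\beta$ and $v\in C_\alpha\cap C_\beta$ is at most
\[
|X_v||Y_v|^2+|Y_v||X_v|^2\le2d_v\Delta^{2h-2}.
\]
There are at most $n^3$ triples with $i\in\alpha\cap\beta$ in all. Summing over $v$ gives
\begin{equation}\label{ET}
\E T\le n^3+2e^L\mu\Delta^{2h-1}.
\end{equation}

\emph{Step 4: comparison.} Suppose that $|S|<k$, and let $U$ be the set of qubits in a maximal matching of blocked pairs. Every blocked pair meets $U$, and $|U|\le2|S|$ by Step 1. By the Cauchy--Schwarz inequality,
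\[
Z\le\sum_{i\in U}Z_i\le\sqrt{2|S|\,T}.
\]
The event $|S|\ge k$ contributes at most $Ge^L\tau$ to $\E Z$. Taking expectations, applying Cauchy--Schwarz again and using (\ref{ET}), we obtain
\[
G(1-e^L\tau)\le\sqrt{2\mu\,\E T}
\le n^2\Big(\frac{2\mu}{n}+\frac{4x^2e^L}{\Delta}\Big)^{1/2}.
\]
If $e^L\tau\le1$, then (\ref{key}) follows from $G\ge\gamma n^2/4$. Otherwise it is trivial.
\end{IEEEproof}

\begin{lemma}\label{lower}
For all $h\ge2$ and $1\le k\le n/2$,
\[
W_h(n,k,1,0)\ge10^{-4}\,k^{1-1/h}\,n^{2/h}\,\ell^{1/h}.
\]
\end{lemma}

\begin{IEEEproof}
Take $\mu=k/512$, $\gamma=1/2$ and $L=3x$. Then $\tau\le(e/512)^k\le e^{-5k}$. If $e^{3x}\tau>1/2$, it follows that $x>k$.

Otherwise (\ref{key}) gives
\[
\frac1{256}\le\frac1{512}+\frac{4x^2e^{3x}}\Delta,
\quad\text{so}\quad x^2e^{3x}\ge\frac{\Delta}{2048}.
\]
Since $\Delta\ge n/\mu\ge1024$, this forces $x>1/3$. Hence $\Delta^h=xn^2/\mu\ge n$. Using $x^2\le e^x$ and $\ln2048<23/3<23x$, we get
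\[
\frac{\ln n}h\le\ln\Delta\le4x+\ln2048\le27x .
\]

In both cases $x\ge\ell/(27h)$. The number of switches is at least $M/2=\frac12\mu^{1-1/h}(xn^2)^{1/h}$. The claim follows because $(27h)^{1/h}<8$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{t1}]
Lemma \ref{backup} gives $W_2(n,k,b,0)\ge nb$. Lemma \ref{lower}, applied with $\min(k,\lfloor n/2\rfloor)\ge k/2$ in place of $k$, gives $W_2(n,k,b,0)=\Omega(n\sqrt{k\ell})$. Together with Lemma \ref{multi}, this proves (\ref{main}) for $f=0$. Lemma \ref{backup} extends it to every $f$. Lemmas \ref{backup} and \ref{match} give (\ref{upper}) and the upper bound in (\ref{const}).

For the lower bound in (\ref{const}), fix $0<\varepsilon<1$ and take
\[
\mu=(1-\varepsilon)k,\qquad\gamma=\varepsilon,\qquad L=\frac{x}{e(1-\varepsilon)} .
\]
We claim that $x\ge(1-\varepsilon-o(1))\,eu/2$. Since $u\le2\ln n$, we may assume $x\le3\ln n$. We have $\tau\le e^{-\varepsilon^2k/2}$, so $e^L\tau\to0$. Also $\mu/n\to0$. Thus for large $n$, (\ref{key}) gives $x^2e^L\ge c\Delta$, where $c>0$ depends only on $\varepsilon$.

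Now $\Delta=n\sqrt{x/\mu}\ge\sqrt x\,e^{u/2}$. Hence $L\ge u/2-O(\ln\ln n)$, and the claim follows because $u\ge\ln n$. The number of switches is $M=n\sqrt{\mu x}$. Letting $\varepsilon\to0$ proves (\ref{const}).
\end{IEEEproof}

\subsection{Chained Routers}
For $h\ge3$ we use a layered core. Its analysis needs two published results.
\begin{itemize}
\item \emph{Haxell's theorem} \cite{haxell}. Suppose each requested pair has a family of sets of at most $h-1$ routers. Suppose that for any $s\ge1$ of the pairs, no set of at most $(2h-3)(s-1)$ routers meets all the sets in their families. Then one can choose pairwise disjoint sets, one from each family.
\item \emph{Janson's inequality} \cite[Ch.~2]{jlr}. Let switches be present independently, and let $X$ count the present members of a family of potential routes. Then $\Pr(X=0)\le\exp(-(\E X)^2/2J)$. Here $J$ is the sum of $\Pr(P\text{ and }P'\text{ present})$ over ordered pairs sharing a switch, including $P=P'$.
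\end{itemize}

\begin{IEEEproof}[Proof of Theorem \ref{t2}]
Lemmas \ref{backup} and \ref{lower} give the lower bound, and Theorem \ref{t1} covers $h=2$. For the upper bound with $h\ge3$, we may take $f=0$ by Lemma \ref{backup}. We may also take $b=1$, since a request splits into $2b$ matchings and each can use its own copy of the core.

Put $C=2^{h+1}(4h+3)$, $m=Ck$ and $\lambda=C\ln n$, and define $g$ by $g^h=\lambda n^2/m$. The assumed range of $k$ gives $1\le g\le n^{1/(h-1)}$, and therefore
\begin{equation}\label{g}
g^{h-1}\le n,\qquad g^{h-2}\le m .
\end{equation}
Take $h-1$ layers of $2m$ routers each. Independently, join each qubit to each router of the first and last layers with probability $g/n$, and join routers in consecutive layers with probability $g/m$. The expected number of switches is $4hmg$, which has the required order.

Fix a matching of $s\le k$ pairs and a set $S$ of $2hs\le m$ routers. In each layer select $m$ routers outside $S$. Consider the potential routes that start at the lower-numbered qubit of a pair, visit one selected router in each layer in order, and end at the other qubit. The number $X$ of these that are present has mean
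\[
\E X=s\,m^{h-1}(g/n)^2(g/m)^{h-2}=s\lambda .
\]

Condition on one such route $P$ being present. Fix the nonempty set of positions at which a route $P'$ shares its switches with $P$. The expected number of present routes $P'$ of this type is bounded by a product over the maximal unshared stretches.
\begin{itemize}
\item A stretch of $j\le h-2$ switches between two routers of $P$ contributes at most $m^{j-1}(g/m)^j=g^j/m$.
\item A stretch of $j\le h-1$ switches ending at a given qubit contributes at most $g^j/n$.
\end{itemize}
Both factors are at most $1$ by (\ref{g}). If the first or last switch is shared, $P'$ serves the same pair as $P$. Otherwise there are $s$ choices of pair, and these choices and the two end stretches together contribute at most $sg^{h-1}/n^2\le1$. Each type thus contributes at most $1$, so $J\le2^hs\lambda$. Janson's inequality gives
\[
\Pr(X=0)\le e^{-s\lambda/2^{h+1}}=n^{-(4h+3)s}.
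\]

For large $n$ there are at most $n^2$ routers, so there are at most $n^{(4h+2)s}$ choices of the matching and of $S$. With probability $1-o(1)$, every matching of $s\le k$ pairs therefore has a route avoiding any given $2hs$ routers. Haxell's theorem then shows that every request is served. By Markov's inequality, some such wiring has at most $8hmg$ switches.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{c1}]
Take an $n$-connector of depth at most $h$. Delete edges that enter an input or leave an output, since no routing of a bijection uses them. Subdivide each direct input-output edge, which at most doubles the number of edges. Identify input $i$ with output $i$ to form qubit $i$, regard all other vertices as routers, forget directions and merge parallel edges.

Any matching extends to a bijection, so this network serves all matchings. Lemma \ref{lower} with $k=\lfloor n/2\rfloor$ gives the lower bound.

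The upper bound is that of \cite{py}. It also follows from our cores with $2n$ qubits and $k=n$: number the inputs first, and keep only input-to-first-layer, interlayer and last-layer-to-output switches.
\end{IEEEproof}

\section{Summary and Discussion}
For gates that pass through one router, we have determined the switch count of a survivable processor up to absolute constants, for all $n$ and $f$ and all $b\le k\le n-1$. Spare stars, as proposed in \cite{bhandari}, are an optimal way to obtain survivability in the sense of Lemma \ref{backup}. They are a wasteful way to obtain parallelism. By (\ref{main}), the multi-star is within a constant factor of the optimum only when $k=O(f+b+\ln n)$.

At full parallelism, the sparse core replaces $\Theta(n^2)$ switches by $\Theta(n^{3/2}\sqrt{\ln n})$. The same order of cost covers CCZS gates and up to $\sqrt{n\ln n}$ arbitrary router failures. For $b=1$ and $k=n/2$, the bound (\ref{upper}) falls below the multi-star count at about $100$ qubits. With one spare, it gives an average of fewer than $173$ switches per qubit at $n=1000$, against $501$. At $n=10^4$ it gives fewer than $588$, against $5001$.

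Corollary \ref{c1} also applies to networks with stronger routing properties. In particular, the depth-two wide-sense nonblocking generalized connectors of \cite{ffp}, which have $O(n^{3/2}\sqrt{\log n})$ edges, are of optimal order.

Our results concern connectivity, and we make no claim about gate fidelity. We assume that failed routers are identified and isolated. A gate interrupted by a failure, or damage to the qubits themselves, still calls for error correction such as that of \cite{xu}. The cores are obtained by random choice, and their degrees are far beyond those of present devices. Lemma \ref{lower} shows that the total switch count cannot be avoided if routes are short and parallelism is high.

A router can also couple more than two qubits at once \cite{wu,wu26}. If it carries a bounded number of independent gates, replacing it by that many copies shows that Lemma \ref{lower} changes only by a constant factor. It remains to find explicit wirings of optimal order and the exact constant in (\ref{const}).

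\begin{thebibliography}{99}
\bibitem{fowler} A. G. Fowler, M. Mariantoni, J. M. Martinis, and A. N. Cleland, ``Surface codes: Towards practical large-scale quantum computation,'' \emph{Phys. Rev. A}, vol. 86, 032324, 2012.
\bibitem{veps} A. P. Veps\"al\"ainen et al., ``Impact of ionizing radiation on superconducting qubit coherence,'' \emph{Nature}, vol. 584, pp. 551--556, 2020.
\bibitem{mcewen} M. McEwen et al., ``Resolving catastrophic error bursts from cosmic rays in large arrays of superconducting qubits,'' \emph{Nature Phys.}, vol. 18, pp. 107--111, 2022.
\bibitem{xu} Q. Xu et al., ``Distributed quantum error correction for chip-level catastrophic errors,'' \emph{Phys. Rev. Lett.}, vol. 129, 240502, 2022.
\bibitem{wu} X. Wu et al., ``Modular quantum processor with an all-to-all reconfigurable router,'' \emph{Phys. Rev. X}, vol. 14, 041030, 2024.
\bibitem{bhandari} R. Bhandari, ``A robust modular quantum processor,'' arXiv:2509.13269, 2025.
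\bibitem{yuan} B. Yuan et al., ``Reconfigurable bus-based quantum router for modular superconducting processors,'' arXiv:2609.28881, 2026.
\bibitem{benes} V. E. Bene\v{s}, \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}. Academic Press, 1965.
\bibitem{nested} J. Miguel-Ramiro, M. F. Mor-Ruiz, and W. D\"ur, ``Universal nested quantum switch,'' arXiv:2603.00236, 2026.
\bibitem{py} N. Pippenger and A. C. Yao, ``Rearrangeable networks with limited depth,'' \emph{SIAM J. Algebraic Discrete Methods}, vol. 3, pp. 411--417, 1982.
\bibitem{bes} N. G. de Bruijn, P. Erd\H{o}s, and J. Spencer, ``Solution 350,'' \emph{Nieuw Arch. Wisk.}, vol. 22, 1974.
\bibitem{bz} B. Bauwens and M. Zimand, ``Online matching games in bipartite expanders: Hall-type results and applications to non-blocking connectors,'' arXiv:2204.01936.
\bibitem{gu} X. Gu et al., ``Fast multiqubit gates through simultaneous two-qubit gates,'' \emph{PRX Quantum}, vol. 2, 040348, 2021.
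\bibitem{kb} R. Kaas and J. M. Buhrman, ``Mean, median and mode in binomial distributions,'' \emph{Statist. Neerlandica}, vol. 34, pp. 13--18, 1980.
\bibitem{rt} J. Radhakrishnan and A. Ta-Shma, ``Bounds for dispersers, extractors, and depth-two superconcentrators,'' \emph{SIAM J. Discrete Math.}, vol. 13, pp. 2--24, 2000.
\bibitem{dr} C. Dutta and J. Radhakrishnan, ``On Zarankiewicz problem and depth-two superconcentrators,'' arXiv:1201.1377.
\bibitem{haxell} P. E. Haxell, ``A condition for matchability in hypergraphs,'' \emph{Graphs Combin.}, vol. 11, pp. 245--248, 1995.
\bibitem{jlr} S. Janson, T. {\L}uczak, and A. Ruci\'nski, \emph{Random Graphs}. Wiley, 2000.
\bibitem{ffp} P. Feldman, J. Friedman, and N. Pippenger, ``Wide-sense nonblocking networks,'' \emph{SIAM J. Discrete Math.}, vol. 1, pp. 158--173, 1988.
\bibitem{wu26} X. Wu et al., ``Efficient $n$-qubit entangling operations via a superconducting quantum router,'' arXiv:2604.15432, 2026.
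\end{thebibliography}

\end{document}
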